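# How much nesting does optimal stopping need? A contraction theorem for dual martingales, with lower bounds on depth and cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the iteration that replaces a dual martingale by the martingale part of the upper bound it generates. For every discrete-time optimal stopping problem, one step at least halves the uniform distance of the upper bound from the Snell envelope. The step also contracts towards the Snell envelope in every $L^p$ with $p>1$. The constants depend neither on the number of exercise dates nor on the filtration. The iterates are nearly surely optimal and converge geometrically to the Doob martingale, with no basis functions, randomization or prior knowledge of the solution. For rewards in $[0,1]$, accuracy $\varepsilon$ therefore needs only $\log_2(1/\varepsilon)$ levels of nested simulation, whereas the best previous bound was of order $1/\varepsilon$. We show that no simulation method can reduce this depth by more than a factor of two. We also show that early exercise is polynomially more expensive than European exercise. Even for Lipschitz rewards in a Gaussian model with $O(\log(1/\varepsilon))$ dates, every algorithm needs $\varepsilon^{-2-c}$ trajectories, where $c>0$ is an absolute constant.

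## 1 Introduction

The value of a contract with early exercise is given by an optimal stopping problem
$$Y_0^\star=\sup_{\tau\le J}\mathsf E[Z_\tau].$$
When the reward $Z$ depends on many factors, or on the past of a trajectory, simulation is the only general tool. Primal methods construct an exercise rule and so bound $Y_0^\star$ from below. Examples are the regression methods of Longstaff & Schwartz [19] and Tsitsiklis & Van Roy [23].

The dual approach of Rogers [20] and Haugh & Kogan [13], which goes back to Davis & Karatzas [11], gives bounds from above. It rests on the identity
$$Y_0^\star=\inf_M\mathsf E\Big[\max_{0\le j\le J}(Z_j-M_j)\Big],\tag{1.1}$$
where $M$ runs over the martingales starting at zero. The infimum is attained by the Doob martingale $M^\star$ of the Snell envelope, for which the maximum in (1.1) is almost surely constant.

Andersen & Broadie [2] approximate $M^\star$ by simulation inside simulation. Much later work has tried to avoid such nesting by searching in a given family of martingales [4, 5, 12]. Schoenmakers, Zhang & Huang [21] observed that a minimizer of (1.1) can have a large variance. Belomestny & Schoenmakers [6] characterized all minimizers and proved that a suitable random perturbation leaves only $M^\star$ optimal. That perturbation is built from the unknown Snell envelope, and the accuracy of all these methods is limited by the chosen family.

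Methods that need no such family iterate conditional expectations, and each iteration adds a level of nesting. Kolodko & Schoenmakers [17] iterate exercise rules. Chen & Glasserman [9] iterate dual upper bounds; see also Jamshidian [16]. These procedures are known to be exact after about $J$ steps. The first guarantee independent of $J$ is due to Chen & Goldberg [10]. For rewards in $[0,1]$ their expansion has error at most $1/k$ after $k$ levels, and they show that this order is sharp for it. Recently, AmaniHamedani et al. [1] obtained relative error $\varepsilon$ after $O(\log^*J+1/\varepsilon)$ steps of a multiplicative scheme.

As for cost, multilevel methods [7, 22] come arbitrarily close to the European rate $\varepsilon^{-2}$ when the number of levels is fixed. Two basic questions remain. How deeply must simulations be nested to solve a general stopping problem? And can the European rate be approached with a reasonable dependence on $J$?

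This paper answers both. Our principal result is that the iteration of Chen & Glasserman halves the error at each step, whatever the horizon. It thereby selects the Doob martingale, as sought in [6], and it reduces the required depth from order $1/\varepsilon$ to $\log_2(1/\varepsilon)$. Conversely, every method with $k$ levels has worst-case error at least $\frac12 4^{-k}$, however many samples it draws. The second question has a negative answer: no algorithm, nested or not, has cost $J^{O(1)}\varepsilon^{-2-o(1)}$.

Section 2 presents the contraction theorem and its consequences for dual martingales. Section 3 treats the depth and cost of simulation. The proofs are collected in Section 4, and Section 5 works out two examples.

## 2 Contraction of dual upper bounds

Let $(\mathcal F_j)_{0\le j\le J}$ be a filtration with $\mathcal F_0$ trivial, and write $\mathsf E_j$ and $\mathsf P_j$ for conditional expectation and probability. The reward $Z$ is adapted and integrable. Its Snell envelope is defined by
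$$Y_J^\star=Z_J,\qquad Y_j^\star=\max\big(Z_j,\mathsf E_jY^\star_{j+1}\big).$$

We call a supermartingale $U\ge Z$ a *majorant*. The smallest majorant is $Y^\star$. Each majorant has a Doob decomposition
$$U_j=U_0+M^U_j-A^U_j,$$
where $M^U$ is a martingale, $A^U$ is predictable and nondecreasing, and both start at zero. For $U=Y^\star$ we write $M^\star$ and $A^\star$. The stopping time $\tau^\star=\min\{j:Z_j=Y_j^\star\}$ is optimal, and $A^\star_{\tau^\star}=0$.

For a martingale $M$ put
$$\Theta_j(M)=\max_{j\le r\le J}(Z_r-M_r+M_j),\qquad \mathcal U(M)_j=\mathsf E_j\Theta_j(M).$$
In the terminology of [6, 21], $M$ is *weakly optimal* at $j$ if $\mathcal U(M)_j=Y_j^\star$. It is *surely optimal* at $j$ if $\Theta_j(M)=Y_j^\star$ almost surely.

Since $\Theta_j=\max(Z_j,\Theta_{j+1}-M_{j+1}+M_j)$, the process $\mathcal U(M)$ is a majorant. We can therefore map majorants to majorants by
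$$\mathcal TU=\mathcal U(M^U).$$
This is the additive improvement step of [9]. By the Doob decomposition,
$$\Theta_j(M^U)=U_j-m_j,\qquad m_j:=\min_{j\le r\le J}\big(U_r-Z_r+A^U_r-A^U_j\big)\ge0.\tag{2.1}$$
Hence $Y^\star\le\mathcal TU\le U$, and the improvement at date $j$ is $\mathsf E_jm_j$. The following lemma shows that the improvement cannot be small unless the error is small.

**Lemma 2.1.** *Let $U$ be a majorant, $D=U-Y^\star$ and $\bar D=\max_jD_j$. For every $j$ and every $\mathcal F_j$-measurable $\theta\ge0$,*
$$D_j\le\theta+\mathsf E_j\big[\bar D\,1_{\{m_j>\theta\}}\big].$$

The proof uses a threshold rule, as is customary for prophet inequalities [14] and as in [1, 10]. The additional idea is to abandon the threshold just before the predictable process $A^U$ has grown by more than $\theta$. The price of abandoning it is then the current error, and not the range of the rewards. This is what makes the convergence geometric.

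For a process $X$ write $\|X\|_{S^p}=\|\max_j|X_j|\,\|_{L^p}$.

**Theorem 2.2.** *For every majorant $U$,*
$$\|\mathcal TU-Y^\star\|_{S^\infty}\le\tfrac12\,\|U-Y^\star\|_{S^\infty}.$$
*For every $p\in(1,\infty)$ there is a constant $\kappa_p<1$, depending only on $p$, such that*
$$\|\mathcal TU-Y^\star\|_{S^p}\le\kappa_p\,\|U-Y^\star\|_{S^p}.$$

The factor $\frac12$ is the best possible; see Section 5.2. For bounded rewards the theorem gives the price, the hedge and the exercise rule together.

**Corollary 2.3.** *Let $0\le Z\le1$. Put $U^0\equiv1$, $U^{k+1}=\mathcal TU^k$ and $M^k=M^{U^k}$. The following hold for every $k\ge1$.*

*(i) $Y_j^\star\le U_j^k\le Y_j^\star+2^{-k}$ for all $j$.*

*(ii) $\Theta_j(M^k)\le Y^\star_j+2^{-k}$ almost surely for all $j$, and $\operatorname{Var}\Theta_0(M^k)\le2\cdot4^{-k}$.*

*(iii) $\mathsf E(M_J^k-M_J^\star)^2\le2^{1-k}$.*

*(iv) The stopping time $\tau_k=\min\{j:Z_j\ge U_j^k-2^{-k}\}$ satisfies $\mathsf EZ_{\tau_k}\ge Y_0^\star-2^{-k}$.*

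In applications the rewards may be unbounded, and each martingale may be computed only approximately, for instance by regression. The next corollary shows that such errors do not accumulate.

**Corollary 2.4.** *Let $\|Z\|_{S^2}<\infty$, and let $M^0,M^1,\dots$ be square integrable martingales starting at zero. For $k\ge1$ put $U^k=\mathcal U(M^{k-1})$, and suppose that $\|M_J^k-M_J^{U^k}\|_{L^2}\le\eta$. Then $d_k=\|U^k-Y^\star\|_{S^2}$ satisfies*
$$d_k\le\kappa_2^{k-1}d_1+\frac{8\eta}{1-\kappa_2},\qquad \|M_J^k-M_J^\star\|_{L^2}\le\eta+3d_k+\sqrt{2d_k\|A_J^\star\|_{L^2}}.$$

With $\eta=0$, every square integrable starting martingale is driven geometrically to $M^\star$. This includes the weakly and surely optimal martingales of [6] that differ from $M^\star$.

**Remark 2.5.** Relative accuracy needs only integrability. Let $Z\ge0$, and let $H\ge Z$ be a strictly positive martingale. Under the measure with density $H_J/H_0$, the reward $Z/H$ lies in $[0,1]$ and has Snell envelope $Y^\star/H$. Applying Corollary 2.3 to it and multiplying by $H$ gives majorants within $2^{-k}H$ of $Y^\star$.

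If $Y_0^\star>0$, one may take $H_j=Y_0^\star+\mathsf E_j\max_rZ_r$, or replace the first term by any smaller positive constant. Then $H_0\le(J+2)Y_0^\star$, so relative error $\varepsilon$ is reached after $\lceil\log_2((J+2)/\varepsilon)\rceil$ steps.

## 3 Depth and cost of nested simulation

We now let the filtration be generated by independent standard Gaussian vectors $\xi_1,\dots,\xi_J\in\mathbb R^d$, and take
$$Z_j=g_j(\xi_1,\dots,\xi_j)$$
with measurable functions $g_j$ taking values in $[0,1]$.

An *algorithm of cost $n$* chooses at most $n$ trajectories $(\xi_1,\dots,\xi_J)$, adaptively and possibly at random. It observes all rewards along each of them and then returns a number $\widehat Y$. Other computation is free. The algorithm has *accuracy $\varepsilon$* on a class of rewards if
$$\mathsf P\big(|\widehat Y-Y_0^\star|\le\varepsilon\big)\ge\tfrac34$$
for every member of the class. If no class is named, we mean all rewards as above. For comparison, the European value $\mathsf EZ_J$ can be found to accuracy $\varepsilon$ at cost $\lceil\varepsilon^{-2}\rceil$.

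A *simulation algorithm* obtains each trajectory in one of two ways.

- It draws the whole trajectory afresh. Such a trajectory has generation 1.
- It keeps an initial segment $(\xi_1,\dots,\xi_j)$, $j\ge1$, of an earlier trajectory and draws the rest afresh. The generation is then one more than that of the trajectory on which $\xi_j$ was drawn.

The *depth* is the largest generation that the algorithm may use. Regression on independent trajectories and empirical dual minimization have depth one. The Andersen–Broadie method has depth two.

Let $e_k$ be the infimum of all $\varepsilon$ such that, for every $J$, some simulation algorithm of depth at most $k$ and finite cost has accuracy $\varepsilon$.

**Theorem 3.1.** *For every $k\ge1$,*
$$\tfrac12\,4^{-k}\le e_k\le\tfrac12\,2^{-k}.$$
*The lower bound already holds for $J=k+1$.*

The lower bound is related to the hierarchy of adapted distributions of Hoover & Keisler [15]. Qualitative examples separating the levels of that hierarchy are known; see [3, 15].

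The next theorem concerns all algorithms, of any depth.

**Theorem 3.2.**

*(i) Let $J\ge2$ and $L\ge1$ be integers. Every algorithm of accuracy $\frac1{10}2^{-(L+2)(J-1)}$ has cost at least*
$$\big(4^LL/200\big)^{J-1}.$$
*In particular, for fixed $J$ and small $\varepsilon$, accuracy $\varepsilon$ costs at least $c_J\,\varepsilon^{-2}\log^{J-1}(1/\varepsilon)$, where $c_J>0$.*

*(ii) For every sufficiently small $\varepsilon$ there are $J,d=O(\log(1/\varepsilon))$ with the following property. Every algorithm of accuracy $\varepsilon$ on the class of $1$-Lipschitz functions $g_j:\mathbb R^{dj}\to[0,1]$ has cost at least $\varepsilon^{-2.0001}$.*

The proof uses priors with equal means, a device familiar from the estimation of nonsmooth functionals [18]. It propagates a bound on the information per query through the dates, in the spirit of composition theorems for randomized query complexity [8].

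### Discussion

By Theorem 3.1, the depth needed for accuracy $\varepsilon$ lies between $\frac12\log_2(1/\varepsilon)$ and $\log_2(1/\varepsilon)$, up to additive constants. The pure dual iteration is thus within a factor of two of the best conceivable method in this respect. A method without nesting can succeed only by using prior knowledge of the problem, such as regularity or a good basis.

Theorem 3.2(ii) rules out every cost bound of the form $e^{o(J)}\varepsilon^{-2-o(1)}$. The dependence on the number of dates in multilevel methods is therefore not merely an artefact of their analysis.

These are worst-case statements, and some quantitative questions remain open. We do not determine the exact exponential rate of $e_k$. The exponent $2.0001$ has not been optimized; its significance is that it exceeds two. Finally, the plain nested implementation used for Theorem 3.1 is economical in depth but not in the number of samples.

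## 4 Proofs

### 4.1 Proof of Lemma 2.1

Write $A=A^U$ and $c_r=U_r-Z_r+A_r-A_j$, so that $m_j=\min_{r\ge j}c_r$. Define
$$\sigma=\min\{r\ge j:\ c_r\le\theta,\ \text{ or }\ r=J,\ \text{ or }\ A_{r+1}-A_j>\theta\}.$$
This is a stopping time because $A$ is predictable. By construction $A_\sigma-A_j\le\theta$.

Optional sampling gives $U_j=\mathsf E_j[U_\sigma+A_\sigma-A_j]$ and $Y_j^\star\ge\mathsf E_jY^\star_\sigma$. Hence
$$D_j\le\mathsf E_j[D_\sigma+A_\sigma-A_j].\tag{4.1}$$

Suppose that $c_\sigma>\theta$. Then $c_r>\theta$ for all $j\le r\le\sigma$. If $\sigma<J$, we also have $c_r\ge A_{\sigma+1}-A_j>\theta$ for all $r>\sigma$. Thus $m_j>\theta$.

Consequently, on $\{m_j\le\theta\}$ we have
$$D_\sigma+A_\sigma-A_j\le c_\sigma\le\theta,$$
where the first inequality uses $Y^\star\ge Z$. On $\{m_j>\theta\}$ the same quantity is at most $\bar D+\theta$. Inserting these two bounds in (4.1) proves the lemma. ∎

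### 4.2 Proof of Theorem 2.2

Put $D'=\mathcal TU-Y^\star$. By (2.1),
$$0\le D_j'=D_j-\mathsf E_jm_j.$$
We may assume that the norm of $D$ is finite and nonzero.

First let $p=\infty$ and $\delta=\|D\|_{S^\infty}$. Lemma 2.1 gives $\mathsf P_j(m_j>\theta)\ge(D_j-\theta)^+/\delta$ for every constant $\theta\ge0$. Integrating over $\theta$ yields $\mathsf E_jm_j\ge D_j^2/(2\delta)$. Therefore
$$D_j'\le D_j-\frac{D_j^2}{2\delta}\le\frac\delta2.$$

Now let $1<p<\infty$. Put $q=(p+1)/2$, $q'=q/(q-1)$ and
$$W=\max_j\big(\mathsf E_j\bar D^q\big)^{1/q}.$$
Doob's inequality in $L^{p/q}$ gives $\|W\|_{L^p}\le K\|\bar D\|_{L^p}$, where $K=(p/(p-q))^{1/q}\ge1$.

Apply Lemma 2.1 with $\theta=D_j/2$ and use Hölder's inequality. On $\{D_j>0\}$ this gives
$$\mathsf P_j(m_j>D_j/2)\ge\Big(\frac{D_j}{2W}\Big)^{q'},\qquad\text{hence}\qquad D_j'\le D_j\Big(1-\frac12\Big(\frac{D_j}{2W}\Big)^{q'}\Big).\tag{4.2}$$

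Let $G=\{W\le2K\bar D\}$ and $a=\frac12(8K)^{-q'}$. On $G$ we have $D_j'\le(1-a)\bar D$ for every $j$. Indeed, this follows from $D_j'\le D_j$ if $D_j\le\bar D/2$, and from (4.2) otherwise. Off $G$ we still have $D_j'\le\bar D$, and
$$\mathsf E[\bar D^p1_{G^c}]\le(2K)^{-p}\,\mathsf EW^p\le\tfrac12\,\mathsf E\bar D^p.$$
Since $(1-a)^p\le1-a$, it follows that
$$\mathsf E\max_j(D_j')^p\le\mathsf E\bar D^p-a\,\mathsf E[\bar D^p1_G]\le(1-a/2)\,\mathsf E\bar D^p.$$
The claim holds with $\kappa_p=(1-a/2)^{1/p}$. ∎

### 4.3 Proof of Corollaries 2.3 and 2.4

We begin with an energy estimate. Let $Z$ and the majorant $U$ be square integrable. Put $D=U-Y^\star$, $A=A^U$ and $N=M^U-M^\star$, so that
$$D_j=D_0+N_j-A_j+A_j^\star.\tag{4.3}$$
Write $\Delta X_j=X_{j+1}-X_j$. Since $D_j\ge0$ and $\Delta A_j^\star\ge0$,
$$\mathsf E_jD_{j+1}^2=(D_j-\Delta A_j+\Delta A_j^\star)^2+\mathsf E_j(\Delta N_j)^2\ge D_j^2-2D_j\Delta A_j+\mathsf E_j(\Delta N_j)^2.$$
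Summing up to a stopping time $\tau$ gives
$$D_0^2+\mathsf EN_\tau^2\le\mathsf E\big[D_\tau^2+2\bar DA_\tau\big].\tag{4.4}$$

*Corollary 2.3.* Part (i) follows from Theorem 2.2. Now take $U=U^k$ and $\delta=2^{-k}$. The almost sure bound in (ii) follows from (i) and (2.1).

For the variance, choose $r=\tau^\star$ in (2.1) and use (4.3). This gives
$$0\le m_0\le D_{\tau^\star}+A_{\tau^\star}=D_0+N_{\tau^\star}.$$
By (4.4),
$$\operatorname{Var}\Theta_0(M^k)\le\mathsf Em_0^2\le D_0^2+\mathsf EN_{\tau^\star}^2\le2\delta\,\mathsf E[D_{\tau^\star}+A_{\tau^\star}]=2\delta D_0\le2\delta^2.$$

For (iii), use (4.4) with $\tau=J$. Here $D_J=0$ and $\mathsf EA_J=U_0-\mathsf EZ_J\le1$.

For (iv), part (i) implies $\tau_k\le\tau^\star$. Hence $\mathsf EY^\star_{\tau_k}=Y_0^\star$. Also $Z_{\tau_k}\ge U_{\tau_k}-\delta\ge Y^\star_{\tau_k}-\delta$, which gives the claim.

*Corollary 2.4.* Let $X=M^k-M^{U^k}$. Then
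$$0\le U_j^{k+1}-Y_j^\star\le(\mathcal TU^k)_j-Y_j^\star+2\,\mathsf E_j\max_r|X_r|.$$
Theorem 2.2 and two applications of Doob's inequality give $d_{k+1}\le\kappa_2d_k+8\eta$. This proves the first bound.

For the second, take $U=U^k$ and $x=\|N_J\|_{L^2}$. Since $D_J=0$, (4.3) gives $A_J=A_J^\star+N_J+D_0$. By (4.4) and the Cauchy–Schwarz inequality,
$$x^2\le2d_k\big(\|A_J^\star\|_{L^2}+x+d_k\big).$$
Hence $x\le3d_k+(2d_k\|A_J^\star\|_{L^2})^{1/2}$, and the triangle inequality completes the proof. ∎

### 4.4 A family of random stopping problems

Both lower bounds use the following construction.

Partition $\mathbb R^d$ into $B$ cells of equal Gaussian measure. The cells containing $\xi_1,\dots,\xi_j$ determine a node at level $j$ of a $B$-ary tree. Fix numbers $\sigma_l,\eta_l\in(0,1]$, $1\le l\le L$, such that $\gamma:=\sigma_l\eta_l/4$ does not depend on $l$. For $x\in[-1,1]$ let
$$P_x=\frac1L\sum_{l=1}^L\Big[\frac{1-x\eta_l}2\,\delta_0+\frac{1+x\eta_l}4\,\big(\delta_{\sigma_l}+\delta_{-\sigma_l}\big)\Big].\tag{4.5}$$
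With $b=\sum_l\sigma_l/(4L)$ we have
$$\int y\,P_x(dy)=0,\qquad\int y^+\,P_x(dy)=b+\gamma x.\tag{4.6}$$

Each node at a level $j<J$ carries a hidden label in $[-1,1]$, and the label of the root is prescribed. If a node at a level $j<J-1$ has label $x$, its children receive independent labels with law $P_x$. If a node at level $J-1$ has label $x$, its children are leaves. They receive independent bits, each equal to one with probability $(1+x)/2$.

The terminal reward $Z_J$ is the bit of the leaf that is reached. The earlier rewards are deterministic. Define
$$z_{J-1}=a_{J-1}=\tfrac12,\qquad z_{j-1}=z_j+ba_j,\qquad a_{j-1}=\gamma a_j,$$
and set $Z_0=0$ and $Z_j=z_j$ for $1\le j<J$. By (4.6), the functions $C_j(x)=z_j+a_jx$ satisfy
$$C_{j-1}(x)=\int\max\big(z_j,C_j(y)\big)\,P_x(dy).$$
Backward induction shows that $C_j$ maps $[-1,1]$ into $[0,1]$. In particular $z_j=C_j(0)\in[0,1]$.

Each realization of the bits is a stopping problem of the kind considered in Section 3. Its continuation value at a node is the average of the Snell envelope over the $B$ children. Compare it with $C_j$ evaluated at the label of the node. The map $c\mapsto\max(z_j,c)$ is $1$-Lipschitz, and an average of $B$ independent $[0,1]$-valued variables has standard deviation at most $B^{-1/2}$. So the mean absolute difference grows by at most $B^{-1/2}$ per level. For root label $x$ we obtain
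$$\mathsf E\big|Y_0^\star-C_0(x)\big|\le JB^{-1/2},\qquad C_0(x)=z_0+\tfrac12\gamma^{J-1}x,\tag{4.7}$$
where the expectation is over the random problem.

### 4.5 Proof of Theorem 3.1

*Upper bound.* Let $U^k$ and $M^k$ be as in Corollary 2.3. For $j<J$ consider the pair $V_j^k=(U_j^k,\mathsf E_jU^k_{j+1})\in[0,1]^2$. Then $V^0_j=(1,1)$ and
$$V_j^{k+1}=\mathsf E_j\big(\Theta_j(M^k),\Theta_{j+1}(M^k)\big).$$
Recall that $M^k_{r+1}-M_r^k=U^k_{r+1}-\mathsf E_rU^k_{r+1}$, and note that $U_J^k$ is known along each trajectory. Both entries under the expectation are therefore functions of the rewards and of $V_j^k,\dots,V_{J-1}^k$. They are bounded by $J+1$ in absolute value and are $1$-Lipschitz in each coordinate of these pairs.

To estimate $V_j^{k+1}$ at a given initial segment, draw $n$ continuations. Estimate $V_j^k,\dots,V^k_{J-1}$ recursively along each of them, average the resulting values, and clip to $[0,1]^2$. This adds one generation.

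Let $\alpha_k$ be the worst-case mean absolute error of a coordinate. Then $\alpha_0=0$ and
$$\alpha_{k+1}\le2J\alpha_k+(J+1)n^{-1/2}.$$
Thus $U_0^k$ can be estimated to any accuracy at depth $k$, uniformly over all rewards. Since $|U_0^k-2^{-k-1}-Y_0^\star|\le2^{-k-1}$, we get $e_k\le2^{-k-1}$.

*Lower bound.* In Section 4.4 take $L=1$ and $\sigma_1=\eta_1=1$, so that $\gamma=\frac14$. First consider the idealized experiment in which every freshly drawn $\xi_j$ leads to a previously unvisited child. In this experiment the values of the $\xi_j$ are independent of the labels and bits, so they serve only as auxiliary randomness.

Define an *$i$-sample* at a node recursively. A $0$-sample is empty. An $i$-sample is an infinite sequence of independent records. Each record consists of the terminal bit of a fresh continuation from the node, together with an $(i-1)$-sample at every new non-leaf node of that continuation. Any adaptive algorithm of depth at most $k$ can be run by reading entries of a $k$-sample at the root.

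For a node at level $j$ with label $x$, let $F_i(j,x)$ be the law of an $i$-sample and $R_i(j,x)$ the law of one record. The law $R_i(j,x)$ is affine in $x$, because the law of the first child's label or bit is affine in $x$. For $j\le J-2$,
$$R_i(j,x)=\int F_{i-1}(j+1,y)\otimes R_i(j+1,y)\,P_x(dy).\tag{4.8}$$

We claim that $F_i(j,x)$ does not depend on $x$ when $i+j\le J-1$. This is trivial for $i=0$. For $i\ge1$, the first factor in (4.8) does not depend on $y$, by induction on $i$. The second factor is affine in $y$, and $P_x$ has mean zero. Hence
$$R_i(j,x)=F_{i-1}(j+1,0)\otimes R_i(j+1,0),$$
which proves the claim.

Now take $J=k+1$. In the idealized experiment, the output of a depth-$k$ algorithm has the same law for the root labels $1$ and $-1$. For an algorithm of cost $n$, the true and idealized experiments can be coupled to agree unless two fresh draws from the same node fall in the same cell. That event has probability at most $Jn^2/B$.

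By (4.7), as $B\to\infty$ the values for the two root labels converge in probability to constants that differ by $4^{-k}$. Suppose that the algorithm had accuracy $\varepsilon<\frac124^{-k}$. Comparing its output with the midpoint of the two constants would then identify either root label with probability at least $\frac34-o(1)$. This is impossible, since the two output laws differ by $o(1)$ in total variation. ∎

### 4.6 Proof of Theorem 3.2

In Section 4.4 take $\sigma_l=2^{-l}$ and $\eta_l=2^{l-L}$, so that $\gamma=2^{-L-2}$. Put
$$\rho=\frac{200}{4^LL}.$$
A trajectory reveals only the bit of one leaf. We may therefore regard an algorithm as an adaptive strategy for querying leaves.

Include in the hidden data of each node the index $l$ used to draw its label in (4.5). For a node $v$ other than the root define
$$\phi_v=\begin{cases}2\cdot\text{bit}-1&\text{if $v$ is a leaf},\\ \eta_l&\text{if $v$ has a nonzero label},\\ -\eta_l&\text{if $v$ has label zero}.\end{cases}$$
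Let $\mathsf P^0$ be the law of the subtree rooted at $v$ when the *parent* of $v$ has label zero. Then $|\phi_v|\le1$ and $\mathsf E^0\phi_v=0$. If the parent has label $x$, the subtree has density $1+x\phi_v$ with respect to $\mathsf P^0$.

The *transcript* of a strategy consists of its random seed, its queries and their answers.

**Lemma 4.1.** *Let $v$ be a node at level $J-h\ge1$. Consider a randomized adaptive strategy that queries a bounded, possibly random, number $T$ of leaves in the subtree of $v$. Then $S=\mathsf E^0[\phi_v\mid\text{transcript}]$ satisfies*
$$\mathsf E^0S^2\le\rho^h\,\mathsf E^0T.$$

*Proof.* For $h=0$ we have $S^2\le1_{\{T\ge1\}}$. Let $h\ge1$ and assume the statement for $h-1$. Write $\mathsf Q_y$ for the law of the experiment given that $v$ *itself* has label $y$. Let $\mathcal G_t$ be generated by the transcript after $t$ queries. All processes below are held constant once the strategy has stopped, and we omit the index $t$ for final values.

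*Step 1: the likelihood of the label.* For each child $i$ of $v$ put
$$S_{i,t}=\mathsf E_{\mathsf Q_0}[\phi_i\mid\mathcal G_t].$$
Under $\mathsf Q_0$ the children's subtrees are independent. Given the seed, a transcript imposes a separate condition on each subtree, so they remain independent given $\mathcal G_t$. Hence
$$\Lambda_t(y):=\frac{d\mathsf Q_y}{d\mathsf Q_0}\Big|_{\mathcal G_t}=\prod_i(1+yS_{i,t}).\tag{4.9}$$
The $S_{i,t}$ are $\mathsf Q_0$-martingales that start at zero and take values in $[-1,1]$. Each query changes at most one of them.

From the viewpoint of child $i$, the other subtrees are independent auxiliary randomness, and conditioning on them does not change $S_i$. Applying the induction hypothesis to each child and summing gives
$$\mathsf E_{\mathsf Q_0}\sum_iS_i^2\le\rho^{h-1}\,\mathsf E_{\mathsf Q_0}T.\tag{4.10}$$

Put
$$R_t=\sum_iS_{i,t},\qquad X_t=R_t^2+\sum_iS_{i,t}^2,\qquad\bar X=\max_tX_t.$$
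Only one summand of $R$ changes at a time, so $\mathsf E_{\mathsf Q_0}R^2=\mathsf E_{\mathsf Q_0}\sum_iS_i^2$. Under $\mathsf P^0$ the label of $v$ is zero with probability $\frac12$, so $\mathsf E_{\mathsf Q_0}T\le2\mathsf E^0T$. Doob's inequality and (4.10) now give
$$\mathsf E_{\mathsf Q_0}\bar X\le16\,\rho^{h-1}\,\mathsf E^0T.\tag{4.11}$$

*Step 2: one scale.* Condition on the index $l$ of $v$. Write $\sigma=\sigma_l\le\frac12$ and
$$\Gamma_t=\tfrac12\big(\Lambda_t(\sigma)+\Lambda_t(-\sigma)\big).$$
The conditional law of the transcript has density $(1+\Gamma)/2$ with respect to $\mathsf Q_0$. The posterior mean of $\phi_v$ is $\eta_l(\Gamma-1)/(\Gamma+1)$. We claim that
$$\mathsf E^0\Big[\Big(\frac{\Gamma-1}{\Gamma+1}\Big)^2\,\Big|\,l\Big]\le4\,\mathsf E_{\mathsf Q_0}\big[\min(1,\sigma^2\bar X)^2\big].\tag{4.12}$$

For $|u|\le\frac12$ we have $u-u^2\le\log(1+u)\le u$. So (4.9) gives
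$$1-\sigma^2X_t\le\Gamma_t\le\cosh(\sigma R_t).$$
Since $\cosh u\le1+u^2$ for $|u|\le1$, it follows that
$$|\Gamma_t-1|\le\sigma^2X_t\qquad\text{whenever }\sigma^2X_t\le1.$$

Let $\zeta$ be the first time at which $\sigma^2X_t>1$. The contribution of $\{\zeta=\infty\}$ to the left side of (4.12) is
$$\mathsf E_{\mathsf Q_0}\Big[\frac{(\Gamma-1)^2}{2(\Gamma+1)}1_{\{\zeta=\infty\}}\Big]\le\mathsf E_{\mathsf Q_0}\big[(\sigma^2\bar X)^2\,1_{\{\sigma^2\bar X\le1\}}\big].$$

On $\{\zeta<\infty\}$ we bound the squared ratio by one. We have $\Gamma_{\zeta-1}\le2$. Each factor of $\Lambda_t(\pm\sigma)$ lies in $[\frac12,\frac32]$, so one query multiplies $\Gamma_t$ by at most three. Hence $\Gamma_\zeta\le6$, and
$$\mathsf P^0(\zeta<\infty\mid l)=\mathsf E_{\mathsf Q_0}\Big[\frac{1+\Gamma_\zeta}2\,1_{\{\zeta<\infty\}}\Big]\le4\,\mathsf Q_0(\sigma^2\bar X>1).$$
Adding the two contributions proves (4.12).

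*Step 3: summing over the scales.* For every $x\ge0$,
$$\sum_{l=1}^L\eta_l^2\min(1,\sigma_l^2x)^2=4^{-L}\sum_{l=1}^L\min\big(4^l,4^{-l}x^2\big)\le\tfrac83\,4^{-L}x.$$
The inequality follows by summing separately over $4^l\le x$ and $4^l>x$. No factor $L$ appears on the right, and this is the source of the gain. By Jensen's inequality, (4.12) and (4.11),
$$\mathsf E^0S^2\le\frac1L\sum_{l=1}^L\eta_l^2\,\mathsf E^0\Big[\Big(\frac{\Gamma-1}{\Gamma+1}\Big)^2\,\Big|\,l\Big]\le\frac{4\cdot\frac83\cdot16}{4^LL}\,\rho^{h-1}\,\mathsf E^0T\le\rho^h\,\mathsf E^0T.\qquad∎$$

*Proof of (i).* Choose $B$ with
$$\sqrt B\ge1000\,J\gamma^{1-J}.\tag{4.13}$$
Let an algorithm of cost $n$ have accuracy $\gamma^{J-1}/10$. Let $\mathsf Q_0$ and $\mathsf Q_{1/2}$ be the laws of its transcript for the root labels $0$ and $\frac12$.

The corresponding values of $C_0$ differ by $\gamma^{J-1}/4$. By (4.7), (4.13) and Markov's inequality, $Y_0^\star$ is within $\gamma^{J-1}/50$ of the appropriate value with probability at least $0.95$. Since $\frac1{10}+\frac1{50}<\frac18$, the output identifies the root label with probability at least $0.7$ in either case. The total variation distance of the two laws is thus at least $0.4$. Pinsker's inequality gives
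$$\mathrm{KL}(\mathsf Q_0\,\|\,\mathsf Q_{1/2})\ge0.32>\tfrac14.$$

On the other hand, (4.9) also holds at the root, and Lemma 4.1 applies to its children with $h=J-1$. Using $\mathsf E_{\mathsf Q_0}S_i=0$, we get
$$\mathrm{KL}(\mathsf Q_0\,\|\,\mathsf Q_{1/2})=-\mathsf E_{\mathsf Q_0}\sum_i\log(1+S_i/2)\le\tfrac14\,\mathsf E_{\mathsf Q_0}\sum_iS_i^2\le\tfrac14\,\rho^{J-1}n.$$
Hence $n\ge\rho^{1-J}$, as asserted. The bound for fixed $J$ follows by choosing
$$L=\Big\lfloor\frac{\log_2(1/(10\varepsilon))}{J-1}\Big\rfloor-2.$$

*Proof of (ii).* Take $L=6400$. Then
$$\rho^{-1}=2^{2L+5}=\gamma^{-(2+1/6402)}.$$
Let $d$ be the least integer such that $B=2^d$ satisfies (4.13), so that $d=O(J)$. Use the orthants of $\mathbb R^d$ as cells.

To make the rewards Lipschitz, put
$$w(\xi)=\min\big(1,\ dJ\min_i|\xi^i|\big),\qquad\mu=\mathsf Ew(\xi_1).$$
A union bound over the coordinates gives $\mu\ge1-0.8/J$, and therefore $\mu^J\ge\frac15$. Define
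$$Z_j'=\frac{\mu^{J-j}}{dJ^2}\,w(\xi_1)\cdots w(\xi_j)\,Z_j.$$

The product of the weights is $dJ^2$-Lipschitz and vanishes on the coordinate hyperplanes. Off these hyperplanes, $Z_j$ is locally constant with values in $[0,1]$. Hence $Z_j'$ is a $1$-Lipschitz function with values in $[0,1]$.

The weights depend only on the absolute values of the coordinates, which are independent of their signs. Backward induction therefore shows that the Snell envelope of $Z'$ is
$$\frac{\mu^{J-j}}{dJ^2}\,w(\xi_1)\cdots w(\xi_j)\,Y_j^\star.$$
In particular, its initial value is $\mu^JY_0^\star/(dJ^2)$.

The rewards $Z'$ along a trajectory can be computed from one leaf query. So an algorithm of accuracy
$$\varepsilon_J:=\frac{\gamma^{J-1}}{50\,dJ^2}$$
on the Lipschitz class yields one of the same cost and accuracy $\gamma^{J-1}/10$ on the problems of Section 4.4. By the proof of (i), its cost is at least $\gamma^{-(2+1/6402)(J-1)}$.

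Given a small $\varepsilon$, choose the largest $J$ with $\varepsilon\le\varepsilon_J$. Then $J,d=O(\log(1/\varepsilon))$. Since $\varepsilon>\varepsilon_{J+1}$, there is an absolute constant $c>0$ with
$$\gamma^{-(J-1)}\ge\frac c{\varepsilon\log^3(1/\varepsilon)}.$$
As $1/6402>10^{-4}$, the cost is at least $\varepsilon^{-2.0001}$ for all sufficiently small $\varepsilon$. ∎

## 5 Examples

### 5.1 A stylized example with many optimal martingales

Consider the test problem of [6, 21]. Here $J=2$, $Z_0=0$, $Z_2=1$, and $Z_1$ is uniform on $[0,2]$ and generates the filtration. Then
$$Y_0^\star=\tfrac54,\qquad M_1^\star=M_2^\star=\max(Z_1,1)-\tfrac54.$$
As shown there, $\alpha M^\star$ is weakly optimal at $0$ for every $\alpha\in[-4,8/3]$. Minimizing (1.1) therefore does not identify $M^\star$.

For every $\alpha$, however,
$$\mathcal U(\alpha M^\star)_1=\max(Z_1,1),\qquad\mathcal U(\alpha M^\star)_2=1.$$
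The martingale part of this majorant is exactly $M^\star$. One step of the iteration removes all the variance, without randomization.

### 5.2 The factor one half cannot be improved

Let $Z\equiv0$, so that $Y^\star\equiv0$. Let $U$ be the Markov chain on $\{0,\dots,n\}$ that starts at $n$, moves from $n$ to $n-1$, performs a simple symmetric random walk on $\{1,\dots,n-1\}$, and is absorbed at $0$. It is a majorant with $\|U-Y^\star\|_{S^\infty}=n$.

The process $A^U$ counts the departures from $n$. The martingale $X=U+A^U$ is a simple random walk with pauses, started at $n$ and stopped when $U=0$. By (2.1), $m_0=\min_jX_j$.

Let $J\to\infty$ and fix $1\le i<n$. Until $X$ reaches $n+i$ we have $A^U\le i$, so the walk cannot be stopped above level $i$. After $X$ has reached $n+i$ we have $X\ge A^U>i$ forever. Thus $m_0\le i$ exactly when $X$ reaches $i$ before $n+i$, which has probability $i/n$. Also $m_0\ge1$. In the limit,
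$$\mathsf Em_0=\sum_{i=0}^{n-1}\Big(1-\frac in\Big)=\frac{n+1}2,\qquad(\mathcal TU)_0=\frac{n-1}2.$$
The ratio of the new error to the old one tends to $\frac12$ as $n\to\infty$.

## References

1. A. AmaniHamedani, A. Aouad, S. Işık, T. Kesselheim, A. Saberi. Bayesian optimal stopping: invincible prophets and achievable philosophers. arXiv:2611.26829, 2026.
2. L. Andersen, M. Broadie. Primal-dual simulation algorithm for pricing multidimensional American options. *Management Sci.* 50, 2004.
3. D. Bartl, M. Beiglböck, G. Pammer. The Wasserstein space of stochastic processes. arXiv:2104.14245.
4. D. Belomestny. Solving optimal stopping problems via empirical dual optimization. *Ann. Appl. Probab.* 23, 2013.
5. D. Belomestny, C. Bender, J. Schoenmakers. True upper bounds for Bermudan products via non-nested Monte Carlo. *Math. Finance* 19, 2009.
6. D. Belomestny, J. Schoenmakers. From optimal martingales to randomized dual optimal stopping. arXiv:2102.01533, 2021.
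7. D. Belomestny, J. Schoenmakers, F. Dickmann. Multilevel dual approach for pricing American style derivatives. *Finance Stoch.* 17, 2013.
8. S. Ben-David, E. Blais. A tight composition theorem for the randomized query complexity of partial functions. *Proc. FOCS*, 2020.
9. N. Chen, P. Glasserman. Additive and multiplicative duals for American option pricing. *Finance Stoch.* 11, 2007.
10. Y. Chen, D. A. Goldberg. Polynomial time algorithm for optimal stopping with fixed accuracy. arXiv:1807.02227.
11. M. H. A. Davis, I. Karatzas. A deterministic approach to optimal stopping. In *Probability, Statistics and Optimisation*, Wiley, 1994.
12. V. V. Desai, V. F. Farias, C. C. Moallemi. Pathwise optimization for optimal stopping problems. *Management Sci.* 58, 2012.
13. M. Haugh, L. Kogan. Pricing American options: a duality approach. *Oper. Res.* 52, 2004.
14. T. P. Hill, R. P. Kertz. A survey of prophet inequalities in optimal stopping theory. *Contemp. Math.* 125, 1992.
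15. D. N. Hoover, H. J. Keisler. Adapted probability distributions. *Trans. Amer. Math. Soc.* 286, 1984.
16. F. Jamshidian. The duality of optimal exercise and domineering claims: a Doob–Meyer decomposition approach to the Snell envelope. *Stochastics* 79, 2007.
17. A. Kolodko, J. Schoenmakers. Iterative construction of the optimal Bermudan stopping time. *Finance Stoch.* 10, 2006.
18. O. Lepski, A. Nemirovski, V. Spokoiny. On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* 113, 1999.
19. F. A. Longstaff, E. S. Schwartz. Valuing American options by simulation: a simple least-squares approach. *Rev. Financ. Stud.* 14, 2001.
20. L. C. G. Rogers. Monte Carlo valuation of American options. *Math. Finance* 12, 2002.
21. J. Schoenmakers, J. Zhang, J. Huang. Optimal dual martingales, their analysis, and application to new algorithms for Bermudan products. *SIAM J. Financial Math.* 4, 2013.
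22. Y. Syed, G. Wang. Optimal randomized multilevel Monte Carlo for repeatedly nested expectations. *Proc. ICML*, 2023.
23. J. Tsitsiklis, B. Van Roy. Regression methods for pricing complex American-style options. *IEEE Trans. Neural Netw.* 12, 2001.
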